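\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\spl}{\operatorname{split}}
\newcommand{\Open}{\textnormal{\textsc{Open}}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1}}

\title{Sampling Tree-Weighted Partitions Without Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Widely used Markov chains for redistricting repeatedly draw a uniform spanning
tree of a planar graph and try to cut it into two equal halves. Cannon, Pankow,
Pegden, and Tucker-Foltz showed that, on simply connected regions of a grid-like
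lattice, the outcome of this step can be sampled in expected linear time. Their
proof makes random walks follow a planar separator.

We give a shorter proof in which the walks need not follow anything. After a
constant number of walks from random places, our algorithm starts Wilson's walks
from uniformly random boundary edges. Time reversal bounds their cost, and a
comparison of area with Dirichlet energy shows that they soon cut off a constant
fraction of the graph. The argument also covers regions with holes, a case those
authors left open.
\end{abstract}

\section{Introduction}

A standard way to evaluate a districting plan is to compare it with many random
plans. The territory is modeled as a planar graph, and a plan is a partition of
the graph into connected districts of equal size. Recombination chains
\cite{ReCom,RevReCom} produce random plans by merging two neighboring districts
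into a graph $H$ and dividing $H$ afresh.

\runin{Splitting a Random Tree.}
Let $T$ be a spanning tree of a connected $n$-vertex graph $H$. An edge of $T$ is
\emph{balanced} if each of its two sides has $n/2$ vertices. There is at most one
such edge. Let $\spl(T)$ be the resulting partition if there is one, and $\bot$
otherwise. When $T$ is uniform, a balanced partition $\{P_1,P_2\}$ occurs with
probability proportional to
\[
\tau(H[P_1])\cdot\tau(H[P_2])\cdot|E(P_1,P_2)|,
\]
where $\tau$ counts spanning trees. Sampling $\spl(T)$ is the expensive part of a
recombination step. Cannon, Pankow, Pegden, and Tucker-Foltz \cite{CPPT}
discovered that it can be done in expected linear time by revealing only part
of~$T$.

\subsection{Our Contributions}

\noindent{\bf Exactly Balanced 2-Partitions.}
We give a new proof of the main theorem of \cite{CPPT}, in the following form.
Grid-like lattices, which include $\mathbb Z^2$, are recalled in
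Definition~\ref{dfnLattice}.

\begin{theorem}\label{thmMain}
Fix a grid-like lattice $\Lambda$. There is an algorithm that, given a connected
$n$-vertex subgraph $H$ of $\Lambda$ with its plane embedding, runs in expected
time $O(n)$ and outputs an exact sample of $\spl(T)$, where $T$ is a uniform
spanning tree of $H$.
\end{theorem}

\noindent
Operations on machine words, including drawing a uniform random integer, have
unit cost.

\runin{Regions with Holes.}
The runtime analysis in \cite{CPPT} requires $H$ to be simply connected, and
removing this requirement is posed there as an open problem.
Theorem~\ref{thmMain} has no such requirement. Holes affect only one estimate,
Proposition~\ref{propEscape}. Without holes it is immediate from the definition
of the lattice, and Appendix~\ref{appHoles} proves it in general.

\runin{Simplicity of the Proof.}
The proof in \cite{CPPT} finds a cycle separator \cite{Miller} in a 2-connected
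part of the current region and cuts it into pieces with simply connected
neighborhoods. It then uses a lemma of \cite{CPT} to make a modified Wilson walk
follow each piece, and a homotopy argument to control the loop erasure. We use
none of these steps. The only outside results we need are Wilson's theorem and
textbook facts about plane graphs and martingales. We treat only the main theorem
of \cite{CPPT}, and not its companion results on approximate balance and on
sampling whole trees.

\subsection{Related Work}

\noindent{\bf Sampling Trees and Partitions.}
Uniform spanning trees can be sampled by Wilson's algorithm \cite{Wilson}, in
almost linear time by Schild's algorithm \cite{Schild}, and approximately in time
$O(n\log^2 n)$ on sparse graphs \cite{ALOVV}. Wilson's algorithm on the planar
dual was used in \cite{CPT} to study balanced partitions of grids. Recent
samplers for plans with many districts include \cite{BUD,Bonsai}. We know of no
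earlier linear-time sampler for $\spl(T)$ other than that of \cite{CPPT}.

\runin{Ideas We Borrow.}
The outer framework is due to \cite{CPPT}: run Wilson's algorithm in the dual,
discard the smaller side of each bridge, and shrink the remaining region by a
constant factor in linear time. Our \emph{core} is a version of the center of
their region tree. Their walks also restart next to the existing tree, and they
tested starting points on the perimeter as a heuristic. What is new here is the
choice of starting points, by random marks and uniformly random boundary darts,
and its analysis.

That analysis adapts several known ideas. The marks act like the pivots in
Hoare's selection algorithm \cite{Hoare}. Lemma~\ref{lemKac} is a form of Kac's
return time formula \cite{Kac}. Excursions from a wired boundary were used to
generate spanning forests by Hutchcroft \cite{Hutchcroft}. Lemma~\ref{lemSplit}
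rests on a discrete form of the fact that Dirichlet energy bounds area, familiar
from Douglas's work on the Plateau problem \cite{Douglas}. Chelkak \cite{Chelkak}
proves much finer estimates for walks between boundary arcs, under geometric
assumptions on the embedding. The appendix ends with the standard Cheeger-type
level set argument; see \cite[Ch.~6]{LP}.

\section{Preliminaries}

\subsection{Planar Duals}

Let $G$ be a finite, connected, simple plane graph with outer face $o$. Its other
faces are \emph{inner}. The dual $G^*$ has a vertex for each face and an edge
crossing each edge of $G$. Every dual edge, even a loop, has two orientations,
called \emph{darts}. We write $\bar x$ for the reverse of a dart $x$, and
$\deg f$ for the number of darts with tail $f$. The \emph{dual walk} leaves its
current face along a uniformly random dart.

A \emph{boundary dart} is a dart with tail $o$. Boundary darts correspond to the
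sides of edges that face $o$, so walking around the outer boundary of $G$ lists
them in a cyclic order. Two consecutive ones meet in a \emph{corner} at a vertex
of $G$. An \emph{outer bridge} is an edge with $o$ on both sides. Removing it
splits $G$ into two components, its \emph{sides}, and it is \emph{balanced} if
they have equally many vertices.

\subsection{Grid-Like Lattices and Random Walks}

\begin{definition}[\cite{CPPT}]\label{dfnLattice}
An infinite simple plane graph $\Lambda$, with an embedded dual $\Lambda^*$, is a
\emph{grid-like lattice} if the following hold for some positive constants
$b,\rho,R,C,L$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(1)] All degrees in $\Lambda$ and $\Lambda^*$ are at most $b$.
\item[(2)] Neighbors in $\Lambda^*$ are at Euclidean distance at most $1$.
\item[(3)] A disc of radius $r\ge R$ holds at most $Cr^2$ vertices of each of
$\Lambda$ and $\Lambda^*$.
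\item[(4)] For $z\in V(\Lambda^*)$ and $r\ge R$, the circle of radius $r$ about
$z$ can be divided into arcs of angle at most $\pi/4$ with this property. For
each arc, with probability at least $\rho$, the first step that takes the dual
walk from $z$ beyond distance $r$, drawn as a straight segment, meets that arc.
\item[(5)] For $S\subseteq V(\Lambda^*)$ and $p>0$, the dual walk from any vertex
of $S$ leaves $S$ within $L|S|/p$ steps with probability at least $1-p$.
\end{enumerate}
\end{definition}

For a set $S$ of inner faces of $H$, put $\vol(S)=\sum_{f\in S}\deg f$, and let
$u_S(f)$ be the expected number of steps the dual walk from $f$ takes to leave
$S$. Apart from the degree bound in $H$, the next estimate is all we need from
the lattice.

\begin{proposition}\label{propEscape}
For each grid-like lattice $\Lambda$ there is a constant $a$ such that, for every
finite connected subgraph $H$ and every set $S$ of inner faces of $H$,
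\begin{equation}\label{eqEscape}
\sum_{f\in S}\deg(f)\,u_S(f)\le a\vol(S)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose $H$ has no holes, meaning that its inner faces are faces of $\Lambda$.
Then (5) with $p=1/2$ and the Markov property give $u_S(f)\le4L|S|\le4L\vol(S)$.
For general $H$, see Appendix~\ref{appHoles}.
\end{proof}

\subsection{Wilson's Algorithm}

Wilson's algorithm grows a tree from a root by repeatedly adding the loop erasure
of a random walk stopped on hitting the tree. Whatever starting points are used,
the result is a uniform spanning tree \cite{Wilson}. We run it on $G^*$ with root
$o$, and describe one step in primal terms.
\begin{quote}
$\Open(f)$: Run the dual walk from the face $f$ until it reaches the outer face,
erase its loops, and delete from $G$ the edges crossed by the remaining path.
\end{quote}
This merges the faces on the path into the outer face and changes no other face.
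If $f$ is already part of the outer face, nothing happens. If we flag merged
faces and remember the last dart by which the walk left each face, the operation
takes time $O(1+\text{length of the walk})$.

\begin{lemma}\label{lemWilson}
Apply $\Open$ to a sequence of faces of $G$, choosing each face, and when to
stop, on the basis of the past and of independent randomness. Assume the process
stops almost surely, and let $G'$ be the result. Then $G'$ is connected, and a
uniform spanning tree of $G'$ is distributed as a uniform spanning tree of $G$.
\end{lemma}

\begin{proof}
The spanning trees of $G$ are exactly the complements of the edge sets crossed by
spanning trees of $G^*$. A single $\Open$ is the first step of Wilson's algorithm
on $G^*$. The remaining steps are Wilson's algorithm on $G^*$ with the first path
contracted, and this graph is $(G')^*$. That proves the lemma for one operation.
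Consequently, for each spanning tree $T_0$ of $G$, the probability that a uniform
spanning tree of the current graph equals $T_0$ is a bounded martingale. Apply
optional stopping.
\end{proof}

\section{Overview of Algorithm and Analysis}

The algorithm keeps a connected spanning subgraph $G$ of $H$ and changes it only
through $\Open$. If $G$ has a balanced outer bridge, the answer is known.
Otherwise, removing the smaller side of every outer bridge leaves a subgraph $K$,
the \emph{core} of $G$, and only the core still matters. Set $k=101b$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
{\bf Algorithm 1.} Set $G\gets H$ and repeat the following \emph{round}. Edges
deleted by $\Open$ are removed from both $G$ and $K$.
\begin{enumerate}\setlength{\itemsep}{2pt}
\item If $G$ has a balanced outer bridge, return its two sides. Otherwise let $K$
be the core of $G$, with $N$ vertices and with dart set $D$. If $N=1$, return
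$\bot$.
\item \emph{Mark} $\min\{k,N\}$ distinct, uniformly random vertices of $K$. Apply
$\Open$ to every face of $K$ incident with a mark.
\item Perform $|D|$ \emph{trials}. In each, choose $d\in D$ uniformly at random.
If $d$ is currently a boundary dart of $K$, apply $\Open$ to its head.
\end{enumerate}
\end{minipage}}
\end{center}

Step 2 puts the marks on the outer boundary. A trial then sends a walk into $K$
through one boundary edge, and if the walk leaves through another, the first edge
becomes a bridge. Two estimates, both summed over all boundary darts, drive the
analysis. The expected lengths of the walks sum to the number of darts
(Lemma~\ref{lemKac}). The probabilities of creating a bridge with at least two
marks on each side sum to at least a constant (Lemma~\ref{lemSplit}). So Step 3
takes linear time and creates such a bridge with constant probability, whatever
the length or shape of the boundary. Since the marks are independent of the tree
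being revealed, a side with two marks is unlikely to be small.

Theorem~\ref{thmMain} follows from Proposition~\ref{propEscape} and the next two
theorems.

\begin{theorem}\label{thmCorrect}
If Algorithm 1 halts almost surely, its output is distributed as $\spl(T)$ for a
uniform spanning tree $T$ of $H$.
\end{theorem}

\begin{theorem}\label{thmRuntime}
Let $H$ be a connected simple plane graph with $n$ vertices and maximum degree at
most $b$ that satisfies \eqref{eqEscape} for all $S$. Then Algorithm 1 runs in
expected time $O(n)$, with a constant depending only on $a$ and $b$.
\end{theorem}

\section{Algorithm}

\subsection{Cores and Correctness}

\begin{lemma}\label{lemCore}
Suppose $G$ has no balanced outer bridge. Then its core $K$ is one of the
components left by deleting all outer bridges, and a balanced edge of any
spanning tree of $G$ lies in $K$.
\end{lemma}

\begin{proof}
The components are the nodes of a tree whose edges are the outer bridges. Direct
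each bridge toward its larger side. No node has two outgoing edges, since two
disjoint sets cannot both have more than $n/2$ vertices. Hence there is a unique
sink and all edges point toward it. This sink is $K$. An edge of a spanning tree
that is not in $K$ is an outer bridge or lies within the smaller side of one. In
both cases one of its own sides has fewer than $n/2$ vertices.
\end{proof}

The boundary of an inner face of $G$ is connected and contains no outer bridge,
so it lies within a single component. It follows that the inner faces of $K$ are
inner faces of $G$, and hence of $H$, and that the boundary darts of $K$ are
boundary darts of $G$. In particular, applying $\Open$ in $K$ is the same as
applying it in $G$.

\begin{proof}[Proof of Theorem~\ref{thmCorrect}]
Let $T$ be a uniform spanning tree of the final graph $G$. By
Lemma~\ref{lemWilson}, it is a uniform spanning tree of $H$. If the algorithm
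returns the sides of a balanced bridge, they form $\spl(T)$. If it returns
$\bot$, the core has no edges, so $\spl(T)=\bot$ by Lemma~\ref{lemCore}.
\end{proof}

\subsection{Excursions from the Boundary}

In this subsection $K$ is any finite, connected, simple plane graph. The
\emph{excursion} from a boundary dart $d$ is the sequence of darts
$x_1,\dots,x_s$ in which $x_1=d$ and the later darts follow the dual walk until
it is back at $o$. Its \emph{exit} is the boundary dart $\bar x_s$. Thus
$x_2,\dots,x_s$ is the walk used when $\Open$ is applied to the head of $d$. If
that head is $o$, then $s=1$. We write $\Pr_d$ and $\E_d$ for the law of the
excursion, and $\sum_d$ for a sum over all boundary darts.

\begin{lemma}\label{lemKac}
For every dart $x$ we have $\sum_d\E_d\,|\{t: x_t=x\}|=1$. In particular,
$\sum_d\E_d[s]$ is the number of darts of $K$.
\end{lemma}

\begin{proof}
A boundary dart occurs only as the first step of its own excursion. For any other
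$x$, the sum is the total weight of the initial segments $x_1,\dots,x_t$ of
excursions with $x_t=x$, where a segment has weight
$\prod_{i=2}^t1/\deg(\text{tail of }x_i)$. This weight is the probability that
the dual walk from the tail of $x$, stopped at $o$, equals
$\bar x_{t-1},\dots,\bar x_1$. These probabilities sum to $1$.
\end{proof}

Now suppose some vertices are marked. The excursion from $d$ \emph{splits the
marks} if, after the corresponding $\Open$, the edge crossed by $d$ is an outer
bridge with at least two marks on each side. Put $\delta=1/(8b)$ and
$c=\delta^3/5$.

\begin{lemma}\label{lemSplit}
Suppose $K$ has maximum degree at most $b$ and has $k=101b$ marked vertices, all
on its outer face. Then
\[
\sum_d\Pr\nolimits_d(\text{the excursion splits the marks})\ge c .
\]
\end{lemma}

\begin{proof}
Choose one corner of the outer face at each mark. These corners divide the cyclic
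sequence of boundary darts into $k$ nonempty arcs. Give the darts of the $j$th
arc the \emph{label} $\omega^j\in\mathbb C$, where $\omega=e^{2\pi i/k}$.
Consecutive labels are at distance at most $2\pi/k\le\delta/2$. Call an excursion
\emph{far} if the labels of its first dart $d$ and its exit $d'$ are neither
equal nor consecutive.

\medskip\noindent\emph{Far excursions split the marks.}
Since $d'\ne d$, the dart $d$ followed by the loop-erased walk is a simple dual
cycle through $o$. Draw it as a simple closed curve. The operation $\Open$
deletes every edge that the curve crosses except the one crossed by $d$. That
edge is then an outer bridge, and its sides are the vertices inside and outside
the curve. The walk around the original outer boundary crosses the curve only at
$d$ and $d'$. It passes at least two chosen corners on the way from $d$ to $d'$,
and at least two on the way back. So each side has at least two marks.

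\medskip\noindent\emph{Drawing the dual in the unit disc.}
For a dart $x$, define a point $\alpha(x)$ of the closed unit disc as follows. If
$x$ is a boundary dart, $\alpha(x)$ is its label. Otherwise $\alpha(x)$ is the
expected label of the exit of the dual walk started at the tail of $x$. Draw $x$
as the directed segment from $\alpha(x)$ to $\alpha(\bar x)$, and let
$\lambda(x)$ be its length. Call $x$ \emph{central} if $\lambda(x)\ge2\delta$ or
$|\alpha(x)|\le3/4$, and set
\[
\cE=\sum_{x\text{ central}}\lambda(x)^2 .
\]
The lemma follows from the two inequalities
\begin{equation}\label{eqSandwich}
4\delta^2\le\cE\le\frac{20}{\delta}\sum_d\Pr\nolimits_d(\text{far}).
\end{equation}

\medskip\noindent\emph{The lower bound.}
We may assume that $\lambda(x)<2\delta$ for all $x$, since otherwise a single
term suffices. For a vertex $v$, list the darts that cross the edges at $v$ in
the counterclockwise direction around $v$. Successive segments join end to end,
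except at a chosen corner, where there is a gap between two consecutive labels.
Filling this gap with a segment gives a closed polygon $P_v$, possibly
self-intersecting. It has at most $b+1$ sides, so its perimeter is at most
$2\delta(b+1)\le1/2$ and its diameter is at most $1/4$.

Each dart belongs to exactly one polygon. When we add all the polygons, the
segments of $x$ and $\bar x$ cancel. What remains is the $k$ filling segments,
which go once around the regular $k$-gon. So for every point $p$ with $|p|<1/2$
that lies on no segment, the winding numbers of the polygons around $p$ sum to
$\pm1$. Some $P_v$ therefore winds around $p$, and contains $p$ in its convex
hull.

Such a polygon lies in the disc of radius $3/4$. Hence it has no filling segment,
and all its darts are central. Its convex hull lies in a disc whose radius is
half the perimeter, so by Cauchy--Schwarz the hull has area at most
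$\frac{\pi b}{4}\sum_{x\in P_v}\lambda(x)^2$. These hulls cover almost all of a
disc of area $\pi/4$. Thus $\cE\ge1/b\ge4\delta^2$.

\medskip\noindent\emph{The upper bound.}
Consider the excursion from $d$. Let $M_0=\alpha(d)$ and $M_t=\alpha(\bar x_t)$
for $1\le t\le s$, so that $x_t$ is drawn from $M_{t-1}$ to $M_t$. Then $M_s$ is
the label of the exit, and for $t\ge1$, $M_t$ is its conditional expectation
given $x_1,\dots,x_t$. So $(M_t)_{t\ge1}$, stopped at $s$, is a martingale in the
unit disc.

Let $\sigma$ be the first time at which $|M_t-M_0|\ge\delta$, with
$\sigma=\infty$ if there is none. As $|M_0|=1$, a central dart has an endpoint at
distance at least $\delta$ from $M_0$. So no step before $\sigma$ is central.
Step $\sigma$ has squared length at most $4$. Given the excursion up to time
$\sigma$, the squared lengths of the later steps have expected sum
$\E[|M_s|^2\mid x_1,\dots,x_\sigma]-|M_\sigma|^2\le1$. By Lemma~\ref{lemKac},
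\[
\cE=\sum_d\E_d\sum_{t:\,x_t\text{ central}}\lambda(x_t)^2
\le5\sum_d\Pr\nolimits_d(\sigma<\infty).
\]
Finally, $|M_s-M_0|$ is always at most $2$, and is at most $\delta/2$ unless the
excursion is far. On the event $\sigma<\infty$ we therefore have
\[
\delta\le|M_\sigma-M_0|
\le\E\bigl[\,|M_s-M_0|\bigm| x_1,\dots,x_\sigma\bigr]
\le\frac\delta2+2\Pr(\text{far}\mid x_1,\dots,x_\sigma).
\]
Thus $\Pr_d(\text{far})\ge\frac\delta4\Pr_d(\sigma<\infty)$, which completes the
proof of \eqref{eqSandwich}.
\end{proof}

\subsection{Runtime Proof}

\begin{proof}[Proof of Theorem~\ref{thmRuntime}]
Condition on the history up to the end of Step 1 of some round. The core $K$ has
$N\ge2$ vertices and $|D|\le bN$ darts. We show that reaching the next core takes
expected time $O(N)$, and that its expected size is smaller by a constant factor.

\medskip\noindent\emph{Cost.}
Let $S$ be the set of inner faces of $K$ before Step 2. These are faces of $H$,
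and $\vol(S)\le bN$. A walk from $f$ in Step 2 has expected length at most
$u_S(f)$, since earlier deletions only make it stop sooner. The face $f$ is
incident with a mark with probability at most $k\deg(f)/N$. By \eqref{eqEscape},
the expected total length of the walks in Step 2 is at most
\[
\frac kN\sum_{f\in S}\deg(f)\,u_S(f)\le kab^2N .
\]
In Step 3, Lemma~\ref{lemKac} applied to the current $K$ shows that each trial
takes at most one step in expectation. So Step 3 takes expected time $O(N)$.

For the next Step 1, each vertex $v$ of $K$ carries a weight, which counts $v$
and the vertices of $G$ in the discarded sides attached at $v$. All new outer
bridges are edges of $K$. One traversal of $K$ finds them, computes the weights
of their sides, and yields either a balanced bridge or the next core with its
weights. This takes time $O(N)$.

\medskip\noindent\emph{Progress.}
If $N\le k$, Step 2 opens every face. Then every remaining edge of $K$ is an
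outer bridge, and the next Step 1 returns. So assume $N>k$.

Throughout Step 3 the marks lie on the outer face of $K$. By
Lemma~\ref{lemSplit}, each trial splits the marks with probability at least
$c/|D|$, conditionally on the past. Hence some trial does so with probability at
least $1-e^{-c}\ge c/2$. The resulting outer bridge survives, with the same
sides, to the end of the round.

For the analysis, draw a uniform spanning tree $T$ of the graph $K$ as it stands
at the end of the round. By Lemma~\ref{lemWilson}, applied conditionally on the
marks, $T$ is a uniform spanning tree of the original $K$ whichever marks were
chosen. So $T$ is independent of the marks. List the vertices in depth-first
preorder of $T$, using a fixed root and a fixed rule for ties, and regard this
order as cyclic. Each side of each edge of $T$ is then a cyclic interval.

Let $\varepsilon=c/(8k^2)$. By independence, two given marks are within cyclic
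distance $\varepsilon N$ with probability at most
$2\varepsilon N/(N-1)\le4\varepsilon$. So this happens for some pair with
probability at most $2k^2\varepsilon=c/4$.

Therefore, with probability at least $c/2-c/4=c/4$, some trial splits the marks
and no two marks are that close. The bridge from that trial is an edge of $T$.
Each of its sides in $K$ is a cyclic interval containing two marks, and so has
more than $\varepsilon N$ vertices. The next core, if there is one, is a subgraph
of $K$ that avoids one of these sides. It has at most $(1-\varepsilon)N$
vertices.

\medskip\noindent\emph{Summing over rounds.}
Let $N_j$ be the size of the core in round $j$, or $0$ if that round does not
reach Step 2. We have shown that $\E N_{j+1}\le(1-c\varepsilon/4)\,\E N_j$, so
$\sum_j\E N_j\le4n/(c\varepsilon)$. Finding the first core and writing the output
take time $O(n)$. The total expected time is $O(n)$.
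\end{proof}

\section{Future Directions}

The constant in Theorem~\ref{thmRuntime} is polynomial in $a$ and $b$, but we
have not optimized it, and we have not implemented the algorithm. It would be
useful to know how few marks suffice in practice, and whether Step 2 can be
omitted.

Like that of \cite{CPPT}, our algorithm returns $\bot$ exactly as often as
splitting a complete tree would. That probability can be exponentially close to
$1$ for adversarial regions \cite{Gold}, and our proof says nothing about its
value for the regions a recombination chain typically meets.

\appendix
\section{Appendix: Deferred Proofs}

\subsection{Proof of Proposition~\ref{propEscape} for Regions with Holes}
\label{appHoles}

Put $r=\max\{R,2\}$ and $a=2bC(b+r)^2$. We identify faces of $\Lambda$ with the
corresponding points of $\Lambda^*$.

\begin{lemma}\label{lemCycle}
If $\Gamma$ is a cycle of length $\ell$ in $\Lambda$, then at most $a\ell^2/2$
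edges lie on or inside $\Gamma$.
\end{lemma}

\begin{proof}
By (1) and (2), the faces around one vertex are within distance $b$ of each
other. So all faces incident with a vertex of $\Gamma$ are within distance
$b\ell$ of one such face $z_0$. The set $Z$ of faces inside $\Gamma$ is finite by
(3). Let $z\in Z$ be farthest from $z_0$, and suppose that $|z-z_0|>b\ell+r$.

Apply (4) to the arc of the circle of radius $r$ about $z$ that contains the
point farthest from $z_0$. We obtain a dual path from $z$ whose last vertex $z'$
is within distance $1$ of this arc, and whose other vertices are within distance
$r$ of $z$. None of those other vertices is incident with $\Gamma$, so the path
does not cross $\Gamma$, and $z'\in Z$. But the component of $z'-z$ in the
direction of $z-z_0$ is at least $r/\sqrt2-1>0$. Thus $z'$ is farther from $z_0$
than $z$ is, a contradiction.

Hence $|Z|\le C(b\ell+r)^2\le C(b+r)^2\ell^2$ by (3). Each edge on or inside
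$\Gamma$ borders a face of $Z$, and each face has at most $b$ edges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propEscape}]
For a set $A$ of inner faces of $H$, let $\partial A$ be the set of edges of $H$
with a face of $A$ on exactly one side. Every vertex meets an even number of
these edges, so $\partial A$ is an edge-disjoint union of cycles $\Gamma_j$. A
dual path from $f\in A$ to the outer face crosses $\partial A$ an odd number of
times, so $f$ is inside some $\Gamma_j$. Each edge contributes at most $2$ to
$\vol(A)$, and Lemma~\ref{lemCycle} gives
\begin{equation}\label{eqIso}
\vol(A)\le a\sum_j|\Gamma_j|^2\le a\,|\partial A|^2 .
\end{equation}

Let $u=u_S$, extended by zero outside $S$, and let
$W=\sum_{f\in S}\deg(f)\,u(f)$. For an edge $e$, let $\nabla(e)$ be the absolute
difference of the values of $u$ on its two sides. Conditioning on the first step
of the walk shows that, for $f\in S$,
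\[
\sum_{x\text{ with tail }f}\bigl(u(f)-u(\text{head of }x)\bigr)=\deg f .
\]
Multiplying by $u(f)$ and summing gives $W=\sum_e\nabla(e)^2$. By \eqref{eqIso},
the level sets $S_t=\{f:u(f)>t\}\subseteq S$ satisfy
$\vol(S_t)\le\sqrt{a\vol(S)}\,|\partial S_t|$. At most $\vol(S)$ edges have
$\nabla(e)\ne0$, so Cauchy--Schwarz yields
\[
W=\int_0^\infty\vol(S_t)\,dt
\le\sqrt{a\vol(S)}\sum_e\nabla(e)
\le\sqrt{a\vol(S)}\,\sqrt{\vol(S)\,W}.
\]
Therefore $W\le a\vol(S)^2$.
\end{proof}

\end{document}
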